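\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\PP}{\mathscr P}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\can}{\mathbb K}
\newcommand{\tG}{\widetilde G}
\newcommand{\uast}{\mathbin{\underline{\ast}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CS}{CS}
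\DeclareMathOperator{\Irrep}{Irrep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the main theorems on character sheaves\\ on neutrally solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Deshpande constructed character sheaves on algebraic groups with solvable neutral component and sorted them into $\LL$-packets carrying modular categories. He showed that their trace functions are the almost characters, and that crossed S-matrices relate them to the irreducible characters. We give a short proof of these theorems. Truncated convolution turns out to be convolution over a single coset of the unipotent radical. This makes traces of Frobenius and all Shintani descents parts of one ring homomorphism, and the theory of almost characters then follows from the existence of an invertible object. We also correct the definition of the minimal quasi-idempotents that label the packets.
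\end{abstract}

\tableofcontents

\section{Introduction}

Character sheaves were introduced by Lusztig \cite{L} for reductive groups and by Boyarchenko and Drinfeld \cite{BD,B} for unipotent groups. Building on \cite{De1,De2,De3,De4,De5}, Deshpande \cite{D} extended the theory to \emph{neutrally solvable} groups, that is, affine algebraic groups $G$ with $G^\circ$ solvable. We reprove the three main theorems of \cite{D}, without using any result of that paper.

We work over an algebraically closed field $\mathtt k$ of characteristic $p>0$, with $\Ql$-coefficients ($\ell\ne p$), and we identify $\Ql$ with $\mathbb C$. Schemes are replaced by their perfections. We write $\can_X$ for the dualizing complex. The conjugation equivariant derived category $\D_G(G)$ is braided under convolution with compact supports. A nonzero $e\cong e*e$ is a \emph{minimal idempotent} if $e\D_G(G)$ contains no other nonzero idempotent. These form a set $\widehat G$.

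Write $X\preceq Y$ if $Y*Z=0$ implies $X*Z=0$. We call $X\neq0$ a \emph{quasi-idempotent} if it is a direct summand of $X*X$. It is \emph{minimal} if for every quasi-idempotent $Y$ either $X*Y=0$ or $X\preceq Y$. Two such objects are \emph{equivalent} if $X\preceq Y\preceq X$. Let $\LL(G)$ and $\LL_e(G)$ be the sets of equivalence classes of minimal quasi-idempotents in $\D_G(G)$ and in $e\D_G(G)$.

This definition differs from the one in \cite{D}, and it is the one correction we make to the statements. Under the original wording, the objects that label the packets in \cite{D} are not minimal for $\mathbb G_m$, and are not quasi-idempotents for $\mathbb G_m\rtimes\mathbb Z/2$ (see \S\ref{a:qi}). The labels, packets and categories below are the ones constructed in \cite{D}.

\begin{thm}\label{t:1}
Let $G$ be neutrally solvable. There is a set $\CS(G)$ of isomorphism classes of objects $C\in\D_G(G)$ with $\End C=\Ql$ such that:\\
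(i) $\CS(G)=\coprod_{e\in\widehat G}\CS_e(G)$, where $\CS_e(G)$ lies in $e\D_G(G)$ and is defined in terms of this linear triangulated braided category alone.\\
(ii) $\CS_e(G)=\coprod_{f\in\LL_e(G)}\CS_f(G)$, and the $\LL$-packets $\CS_f(G)$ are finite.\\
(iii) $\LL(G)=\coprod_{e\in\widehat G}\LL_e(G)$.\\
(iv) $\CS_f(G)$ is the set of simple objects of a modular category $\M_f$.\\
(v) Every linear triangulated braided autoequivalence $\Phi$ of $\D_G(G)$ respects these decompositions and induces braided equivalences $\M_f\to\M_{\Phi(f)}$.
\end{thm}

Now let $\mathtt k=\overline{\mathbb F}_q$, let $F$ be an $\mathbb F_q$-Frobenius of $G$, and put $\tG=G\rtimes\langle F\rangle$. The centralizers $G^y$, for $y\in GF$, are the pure inner forms of $G^F$. Let $\Fun$ be the space of $G$-invariant functions of pairs $(z,y)$ with $y\in GF$ and $z\in G^y$. It is an algebra under convolution in $z$. The characters $\chi_W$ of the irreducible representations $W\in\Irrep(G,F)$ of all the forms are an orthonormal basis. Put
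\[
\lambda(\xi)=\sum_{y\in GF/G}\frac{\xi(1,y)}{|G^y|},\qquad (\Theta^*\xi)(z,y)=\xi(z,zy).
\]
For $m\ne0$, Lang's theorem shows that $\D_G(GF^m)$ is semisimple. Its simple objects are the shifts of the local systems $W_\loc$, for $W\in\Irrep(G,F^m)$.

A \emph{Weil object} is an $X\in\D_G(GF^m)$ with an isomorphism $\psi:F^*X\to X$. It has stalk maps $\psi_g:X_{gxg^{-1}}\to X_x$ for all $g\in\tG$. Its \emph{twist} $\theta_X$ is the automorphism that acts on $X_x$ by $\psi_x$. Its \emph{trace function} is
\[
\tau(X)(z,y)=\tr(\psi_y,X_{zy^m}).
\]
Grothendieck's trace formula gives $\tau(X*Y)=\tau(X)*\tau(Y)$ in all degrees.

For $m=0$, $\tau(C)$ is the usual trace of Frobenius, and $\Theta^*\tau(C)=\theta_C\tau(C)$ if $\End C=\Ql$. For $m\neq0$ and $F$-stable $W$, scale $\psi$ so that $W_\loc$ has twist $1$. Then $\tau(W_\loc)$ is the \emph{Shintani descent} $\Sh_m(W)$ of \cite{De4}, defined up to roots of unity. In particular $\Sh_1(W)=\Theta^*\chi_W$. The values of $\Sh_m(W)$ are character values of the finite groups $Z_{\tG}(x)/\langle x\rangle$, $x\in GF^m$, so they are cyclotomic integers. By Schur orthogonality the $\Sh_m(W)$ form an orthonormal basis of $\Fun$ \cite{De4}.

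Call a Weil structure on $C\in\CS_f(G)$ \emph{normalized} if some iterate of it comes from a monoidal isomorphism $F^{*n}\cong\mathrm{id}$ of $\M_f$. This determines it up to a root of unity, since monoidal automorphisms of the identity of a fusion category have finite order.

\begin{thm}\label{t:2}
(i) The sets $\LL(G)^F$ and $\CS(G)^F=\coprod_{f\in\LL(G)^F}\CS_f(G)^F$ are finite, and each $\CS_f(G)^F$ is nonempty.\\
(ii) $\Irrep(G,F)$ is a disjoint union of nonempty sets $\Irrep_f(G,F)$, $f\in\LL(G)^F$.\\
(iii) The trace functions of the $C\in\CS(G)^F$, scaled to norm $1$, form an orthonormal basis of $\Theta^*$-eigenvectors. Those with $C\in\CS_f(G)^F$ span the same subspace $\Fun_f$ as the characters in $\Irrep_f(G,F)$.\\
(iv) There is a constant $c_f>0$ such that, for normalized Weil structures, the functions $c_f^{-1}\tau(C)$ have norm $1$ and
\[
\langle c_f^{-1}\tau(C),\chi_W\rangle=(\dim\M_f)^{-1/2}\,S_{C,W}\qquad(C\in\CS_f(G)^F,\ W\in\Irrep_f(G,F)).
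\]
Here $S$ is the crossed S-matrix of the autoequivalence $F$ of $\M_f$ (see \S\ref{s:S}).
\end{thm}

\begin{thm}\label{t:3}
(i) For $m>0$ and $f\in\LL(G)^F$, the set $\Sh_m(\Irrep_f(G,F^m)^F)$ is a basis of $\Fun_f$.\\
(ii) There is $m_0>0$ such that, up to roots of unity, the $m$-th Shintani basis depends only on $m$ modulo $m_0$.\\
(iii) For $m_0\mid m$ this basis, the basis of almost characters, consists of the functions $c_f^{-1}\tau(C)$ of Theorem~\ref{t:2}(iv), up to roots of unity. In particular almost characters are $\Theta^*$-eigenvectors.
\end{thm}

In \cite{D}, geometric and categorical traces are compared separately for dimensions, S-matrices, Shintani matrices and twists, passing each time from connected groups to general ones. The results are fed into the categorical Shintani descent of \cite{De5}. A second reduction process, over finite fields, then produces $F$-stable admissible pairs. Three observations replace this work.
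\begin{enumerate}
\item Truncated convolution can be computed over one coset of the unipotent radical (Proposition~\ref{p:key}). Hence $\tau$, divided by an explicit factor, is multiplicative for truncated convolution in all degrees at once.
\item Multiplication by an invertible object of positive degree then moves one Shintani basis to another. It has finite order by Kronecker's theorem (Theorem~\ref{t:per}). Orthogonality of character sheaves and unitarity of $S$ are consequences.
\item The reduction to the Heisenberg case can be made canonical (\S\ref{s:red}), so it commutes with $F$.
\end{enumerate}

Much of the framework is borrowed. The overall plan is that of \cite{D}, and truncated convolution is due to Lusztig \cite{L2}. Lemma~\ref{l:cosets} and its proof come from \cite{De1}. The kernel in \S\ref{s:weil} is that of \cite[\S8]{De2}, a relative of the geometric Weil representation \cite{GH}. The reduction in \S\ref{s:red} is the one of \cite[\S4]{BD} with a particular choice at each step. Formula \eqref{e:ip} is a form of \cite[Thm.~2.14]{De3}, and the finite order of $F$ on $\M_f$ is also the source of periodicity in \cite{De5}. We prove these steps in the generality needed. From \cite{De2} we quote only that Heisenberg idempotents are minimal, and this serves only to identify $\widehat G$.

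After a lemma on tori in \S\ref{s:torus}, we treat the Heisenberg case in \S\S\ref{s:heis}--\ref{s:char} and the general case in \S\ref{s:gen}. The appendix contains two formal lemmas and the examples concerning quasi-idempotents.

\section{Convolution on a torus}\label{s:torus}

Let $T$ be a torus. Gabber and Loeser \cite[\S3]{GL} construct a locally noetherian Jacobson scheme whose closed points are the multiplicative local systems $L$ on $T$. They also construct a triangulated functor $\mathfrak M$, the Mellin transform, from $\D(T)$ to bounded coherent complexes on this scheme. The derived fibre of $\mathfrak M(N)$ at $L$ is $R\Gamma_c(T,N\otimes L^{-1})$. The transform of $L\otimes\can_T$ is the skyscraper at $L$, and $\mathfrak M(N)=0$ only for $N=0$.

Multiplicativity gives $L*N\cong R\Gamma_c(T,N\otimes L^{-1})\otimes L$. For $L\not\cong L'$ we have $L*L'=0$ and $\Ext^*(L,L')=0$.

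\begin{lem}\label{l:torus}
If $\Sigma=\{L: L*N\ne0\}$ is finite, then $N$ lies in the triangulated subcategory generated by $\Sigma$. In particular $\Sigma\neq\emptyset$ if $N\ne0$.
\end{lem}
\begin{proof}
The cohomology of $\mathfrak M(N)$ has finite total length, and we induct on it. If it is zero, then $N=0$. Otherwise take $L\in\Sigma$ and a nonzero functional on the top nonzero group $H^j_c(T,N\otimes L^{-1})$. The functional is adjoint to a map $N\to L\otimes\can_T[-j]$ whose Mellin transform is surjective on $H^j$. The transform of the cone has smaller total length.
\end{proof}

\section{Character sheaves in the Heisenberg case}\label{s:heis}

In this section $\tG$ is either $G$ or $G\rtimes\langle F\rangle$, and complexes are supported on finitely many components. Write $G^\circ=TU$, with $U$ the unipotent radical and $T$ a maximal torus of dimension $r$. Let $\pi:G^\circ\to T$ be the projection, and put $\Pi=\pi_0(G)$.

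Let $(H,\N)$ be a $\tG$-invariant \emph{Heisenberg pair}. Thus $H\subset U$ is a connected normal subgroup, $A=U/H$ is commutative, and $\N$ is a multiplicative local system on $H$. Moreover, the pullback of $\N$ by the commutator defines an isogeny $\phi:A\to A^*$ to the Serre dual. Put $K=\ker\phi$, $h=\dim H$ and $e=\N\otimes\can_H$. The category $\E=e\D_U(\tG)$ is a full subcategory of $\D(\tG)$ with unit $e$.

We use the crossed braiding: if $X$ is supported on $Ug$ and $Y$ is $U$-equivariant, then $X*Y\cong{}^gY*X$. The same holds with $G^\circ$ in place of $U$, and in families.

\subsection{Cosets of the unipotent radical}

Let $\PP_g$ consist of the $P\in\E$ supported on $Ug$ with $P[-h]$ perverse. Let $\PP$ be the direct sum of these categories over all cosets.

\begin{lem}\label{l:cosets}
(i) $\PP_g$ is nonzero and semisimple, with finitely many simple objects $P$. For any variety $V$ we have $e\D_U(V\times Ug)=\bigoplus_P\D(V)\boxtimes P$. If $A^g$ is finite, the $P$ are shifted local systems on $Ug$, and the squares of their ranks add up to $|A^g|$.\\
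(ii) The simple objects of $\PP_1$ are the translates $e_k$ of $e$, for $k\in K$, and $\PP_1$ is a nondegenerate braided fusion category.\\
(iii) $\PP$ is closed under convolution. For each simple $P$ there is a simple $P^\vee$ such that $P*P^\vee$ and $P^\vee*P$ contain $e$.
\end{lem}
\begin{proof}
(i) Objects of $\E$ are the complexes equivariant for conjugation by $U$ and, with twist $\N$, for left translation by $H$. The stabilizer of $x\in Ug$ in $H\rtimes U$ is isomorphic to the preimage of $A^g$ in $U$. On it the twist is the pullback of $\N$ by $u\mapsto[x,u]$. This defines $\mathcal L_x\in((A^g)^\circ)^*$, and stalks at $x$ vanish unless $\mathcal L_x$ is trivial.

For $v\in U$ we have $\mathcal L_{vx}=\mathcal L_x\otimes\phi(v)|_{(A^g)^\circ}$, and $A\to((A^g)^\circ)^*$ is surjective. So the locus where $\mathcal L_x$ is trivial is nonempty and closed, of dimension $\dim U-\dim A^g$. Every orbit has this dimension, so the locus is a finite union of closed orbits. The neutral component of the stabilizer is unipotent. Hence on each of these orbits the twisted equivariant complexes are the complexes of projective representations of $\pi_0(A^g)$ with a fixed cocycle. The same holds with parameters in $V$. If $A^g$ is finite, there is a single orbit.

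(ii) For $g=1$ the orbits just found are the cosets of $H$ indexed by $K$. Nondegeneracy is \cite[Thm.~1.5]{De1} for the connected group $U$.

(iii) Let $P^\vee$ be the Verdier dual of $P$, pulled back by inversion and shifted by $2h$. This operation preserves $\PP$, and $\Hom(X*Y,e)=\Hom(X,Y^\vee)$ on $\E$ \cite[\S2.3]{De1}. Since $e_k$ acts by translation, for $P\in\PP_{g^{-1}}$ and $Q\in\PP_g$ we get
\[
\Hom(P*Q,e_k[i])=\Hom(e_k^{-1}*P,Q^\vee[i])=0\qquad(i\ne0).
\]
So $P^\vee*P$ and $P*P^\vee$ lie in $\PP_1$, and they contain $e$. In particular $P^\vee*(-)$ kills no nonzero object.

Take degrees relative to the heart $\PP$. Any product $P*Q$ lies in degrees $\ge0$, by Artin's theorem for the affine map $Ug\times^HUg'\to Ugg'$. If it had a summand in positive degree, so would $P^\vee*P*Q$. But $P^\vee*P*Q$ is a sum of translates of $Q$.
\end{proof}

\subsection{Weil kernels}\label{s:weil}

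For $\gamma\in\tG/U$, let $X|_\gamma$ be the restriction of $X$ to the coset $\gamma$, extended by zero.

\begin{defn}
A \emph{Weil kernel} is a $G^\circ$-equivariant $\W\in\E$, supported on $G^\circ$, such that $\W|_1\cong e$ and $\W|_s*\W|_t\cong\W|_{st}$ as families over $T\times T$. We put $w(N)=\W\otimes\pi^*N$ for $N\in\D(T)$. Thus $w(N)*w(N')\cong w(N*N')$.
\end{defn}

\begin{prop}\label{p:weil}
(i) Weil kernels exist.\\
(ii) Let $P$ run over the simple objects of $\PP_g$. The functor $(N_P)\mapsto\bigoplus_Pw(N_P)*P$ is an equivalence from $\bigoplus_P\D(T)$ to the part of $\E$ supported on $G^\circ g$. After a shift by $-h$ it is exact for the perverse $t$-structures.\\
(iii) The Weil kernels are exactly the $w(L)$ with $L$ multiplicative.
\end{prop}
\begin{proof}
(i) A generic cocharacter of $T$ decomposes $A$ as $A_-\times A^T\times A_+$, into repelled, fixed and attracted parts. Serre duality exchanges attraction and repulsion. The map $\phi$ is $T$-equivariant, and its finite kernel is fixed by $T$. So $A_+$ pairs trivially with $A^TA_+$, and $\phi$ identifies $A_-$ with $A_+^*$.

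Let $B\subset U$ be the preimage of $A_+$. A multiplicative local system extends to a connected unipotent overgroup with commutative quotient whenever its pullback by the commutator is trivial \cite[Cor.~4.9]{BD}. So $\N$ extends to $B$. The group $U$ permutes the extensions transitively, with stabilizer $U'=Z_U(T)B$. The stabilizer in $G^\circ$ of an extension maps onto $T$, so some extension $\K$ has stabilizer $TU'$.

Then $\K$ extends to a multiplicative local system on $T\ltimes B$ that is trivial on $T$ and invariant under $TU'$. Its shift $\W'$ by $2\dim B$ satisfies $\W'|_1=\K\otimes\can_B$ and $\W'|_s*\W'|_t\cong\W'|_{st}$. Apply Lemma~\ref{l:ind}(ii) to the groups $U\subset G^\circ$. It shows that the average of $\W'$ over $U/U'=G^\circ/TU'$ is a Weil kernel.

(ii) Send $X$ to the family $(\W|_{t^{-1}}*X|_{tg})_{t\in T}$. This is an equivalence onto $e\D_U(T\times Ug)$, whose inverse is convolution with $\W|_t$. Lemma~\ref{l:cosets}(i) now gives the first claim.

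Each $\W|_t$ is invertible, so it is a shift of an object of $\PP$. The shift is a homomorphism $T(\mathtt k)\to\mathbb Z$, and hence is zero. Let $a(t)$ be the top perverse degree of $X|_{tg}$. Counting dimensions of supports shows that $X\in{}^p\D^{\le0}$ if and only if $\dim\{t:a(t)\ge-j\}\le j$ for all $j$. For $X=w(N)*P[-h]$, the number $a(t)$ is the top degree of $N_t$. So the equivalence matches the subcategories ${}^p\D^{\le0}$, and therefore the $t$-structures.

(iii) Any other kernel is indecomposable, by (ii) applied to that kernel. It restricts to $e$ on $U$, so by (ii) for $\W$ it has the form $w(N)$. The kernel condition then says that $N$ is multiplicative.
\end{proof}

Let $\mathfrak F$ be the set of objects $f=\W[2r]$ with $\W$ a Weil kernel. The group $\tG$ permutes $\mathfrak F$. From now on we use the perverse $t$-structure shifted by $h+r$, so that $f$ lies in the heart. Let $\E_f$ be the triangulated subcategory generated by the objects $f*P$, $P\in\PP$.

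\begin{lem}\label{l:blocks}
(a) For simple $P$, the object $f*P$ is simple in the heart. The category $\E_f$ is stable under truncations and subquotients.\\
(b) $f*\E\subset\E_f$. For $f'\not\cong f$ we have $f'*\E_f=0$ and $\Ext^*(\E_f,\E_{f'})=0$.\\
(c) If $X\in\E$ has $f*X\ne0$ for only finitely many $f$, then $X=\bigoplus X_f$ with $X_f\in\E_f$. If $X$ is $G$-equivariant, this decomposition lifts to $\D_{G^\circ}(\tG)$ and $G$ permutes the summands.\\
(d) If $X$ is $G^\circ$-equivariant and supported on $G^\circ g$, and $f*X\ne0$, then ${}^gf\cong f$. For $g\in GF^m$ with $m\ne0$, only finitely many $f$ satisfy ${}^gf\cong f$.
\end{lem}
\begin{proof}
Proposition~\ref{p:weil} reduces (a), (b) and the first part of (c) to \S\ref{s:torus}. The vanishing of $\Ext$ passes to $\D_{G^\circ}$ by the spectral sequence for equivariant cohomology. So the canonical decomposition of the cohomology objects of $X$ lifts to $X$.

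For (d), the braiding gives $f*X\cong X*f\cong{}^gf*X$, which lies in $\E_f\cap\E_{{}^gf}$. By Proposition~\ref{p:weil}(iii), two $g$-fixed kernels differ by a $g$-fixed local system $L$. For $m\neq0$ these correspond to characters of the finite group $T^g$.
\end{proof}

\subsection{Truncated convolution}\label{s:trunc}

Until the end of \S\ref{s:char} we fix $f\in\mathfrak F$ and assume that it is $\tG$-invariant. Then $f*P\cong P*f$ for all $P\in\PP$. Let $\M^\circ$ be the category of finite direct sums of the objects $f*P$. Put $X\uast Y=H^0(X*Y)$.

\begin{prop}\label{p:key}
The objects of $\M^\circ$ are $G^\circ$-equivariant. Let $X,Y\in\M^\circ$, with $X$ supported on $G^\circ g$. Then $X*Y$ lies in degrees $\le0$, and the truncation map $X*Y\to X\uast Y$ is adjoint to an isomorphism of families over $Tg\subset\tG/U$,
\begin{equation}\label{e:key}
(X|_\gamma*Y)_{\gamma\in Tg}\;\xrightarrow{\ \sim\ }\;\can_{Tg}\boxtimes(X\uast Y).
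\end{equation}
Moreover $(f*P)\uast(f*Q)\cong f*P*Q$.
\end{prop}
\begin{proof}
Let $X=f*P\cong P*f$. The families $\W|_t*X$ and $X*\W|_t$ over $T$ are constant with value $X$. The crossed braiding and the equivariance of $\W$ give isomorphisms of families
\[
X\cong\W|_t*X\cong{}^tX*\W|_t\cong{}^t(X*\W|_t)\cong{}^tX .
\]
A shifted perverse sheaf with this property is equivariant for the connected group $T$. It is already $U$-equivariant.

If $Y=f*Q$, then $X|_{gt}*Y\cong P*\W|_t[2r]*f*Q$ is the constant family with value $Z[2r]$, where $Z=f*P*Q\in\M^\circ$. Integrating over $T$ gives $X*Y\cong R\Gamma_c(T,\can_T)\otimes Z$. So $H^0(X*Y)=Z$, and the truncation map is the counit of the adjunction.
\end{proof}

The isomorphism \eqref{e:key} is canonical, so it respects equivariant and Weil structures.

Let $\M_m$ be the category of $G$-equivariant objects of $\M^\circ$ supported on $GF^m$, and put $\M=\M_0$. Let $\B$ be the category of objects of $\D_G(G)$ whose underlying complex lies in $\E_f$. By Lemma~\ref{l:blocks}(a), $\B$ has a bounded $t$-structure whose heart has finite length. The semisimple objects of the heart form $\M$.

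\begin{thm}\label{t:heis}
(i) $(\M^\circ,\uast)$ is a rigid semisimple braided $\pi_0(\tG)$-crossed category with unit $f$. Its grading is faithful and its neutral piece is equivalent to $\PP_1$.\\
(ii) $\M$ is a modular category of dimension $|\Pi|^2|K|$, and $f$ is a quasi-idempotent in $\D_G(G)$.\\
(iii) For nonzero $X,Y\in\B$, the product $X*Y$ is nonzero, and its top degree is the sum of the top degrees of $X$ and $Y$.
\end{thm}
\begin{proof}
(i) Convolution is right exact, so the associativity constraint and the crossed braiding pass to $H^0$. We have $f\uast X\cong X\cong X\uast f$, so $f$ is a unit object. By \eqref{e:key} at $\gamma=1$, the functor $X\mapsto X|_1[-2r]$ is a braided equivalence from the neutral piece to $\PP_1$. The grading is faithful by Lemma~\ref{l:cosets}(i). Rigidity follows from Lemmas~\ref{l:cosets}(iii) and~\ref{l:rigid}.

(ii) $\M$ is the $\Pi$-equivariantization of the part of $\M^\circ$ supported on $G$. The equivariantization of a faithfully graded braided crossed fusion category with nondegenerate neutral piece is nondegenerate \cite[Prop.~4.56]{DGNO}. The Frobenius--Perron dimension of $\M$ is the integer $|\Pi|^2|K|$. So $\M$ has a unique spherical structure with positive dimensions \cite[Props.~8.23, 8.24]{ENO}, and we use that one.

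As a unit object, $f$ is canonically $\tG$-equivariant. By \eqref{e:key}, $f*f\cong R\Gamma_c(T,\can_T)\otimes f$ equivariantly. The fixed point $1\in T$ splits off a copy of $f$.

(iii) By d\'evissage, convolution is right exact on $\B$. If $X$ and $Y$ are nonzero objects of the heart, with simple quotients $C$ and $C'$, then $H^0(X*Y)$ maps onto $C\uast C'\neq0$.
\end{proof}

By rigidity, $K$ acts transitively on the simple objects of each graded piece of $\M^\circ$. It follows that the square root of the length of $Z\uast Z^*$, for $Z$ in one piece, extends to an additive and multiplicative function $\dim^+$. This is the Frobenius--Perron dimension. The squares of the dimensions of the simple objects in each piece of $\M^\circ$ add up to $|K|$, and in each $\M_m$ they add up to $\dim\M$.

\section{Irreducible characters in the Heisenberg case}\label{s:char}

We keep the assumptions of \S\ref{s:trunc}, with $\tG=G\rtimes\langle F\rangle$. For $m\neq0$ put
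\[
\Irrep_f(G,F^m)=\{W\in\Irrep(G,F^m):f*W_\loc\ne0\}.
\]

\begin{lem}\label{l:MW}
The map $W\mapsto M_W=W_\loc[\dim G+h+r]$ is a bijection from $\Irrep_f(G,F^m)$ to the set of simple objects of $\M_m$.
\end{lem}
\begin{proof}
If $f*W_\loc\neq0$, then the map $W_\loc\to e*W_\loc$ is nonzero. By semisimplicity it is split injective, so $W_\loc\in\E$. By Lemma~\ref{l:blocks}(c),(d) and simplicity, $W_\loc\in\E_f$. Conversely, $f$ kills no nonzero object of $\M_m$.
\end{proof}

\subsection{Multiplicativity of trace functions}

Let $\C_m$ be the category of Weil objects in $\M_m$. Then $\C=\bigoplus_m\C_m$ is braided and rigid. Of its two mutually inverse braidings we take the one that satisfies
\[
\theta_{X\uast Y}=\beta^2_{X,Y}\circ(\theta_X\uast\theta_Y),
\]
where $\beta^2$ is the double braiding. Let $X\in\C_m$ and $Y\in\C_n$. Multiplying the Weil structure of $X$ by a scalar $a$ multiplies $\tau(X)$ by $a$, $\theta_X$ by $a^m$, and $\beta^2_{X,Y}$ by $a^n$.

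Put $\kappa(y)=q^{-r}|T^y|$. This function acts on $\Fun$ by a nonzero scalar on each pure inner form.

\begin{prop}\label{p:mult}
For all $X,Y\in\C$ we have $\tau(X)*\tau(Y)=\kappa\cdot\tau(X\uast Y)$.
\end{prop}
\begin{proof}
The left side is $\tau(X*Y)$. Fix $y\in GF$, and decompose $X$ and $Y$ according to the components of $\tG$. Only pairs of $y$-stable components contribute to either side. For such a pair, \eqref{e:key} gives $X*Y\cong R\Gamma_c(Tg,\can_{Tg})\otimes(X\uast Y)$, compatibly with $y$. By Lang's theorem $y$ has $|T^y|$ fixed points on $Tg$. So its trace on the first factor is $\kappa(y)$.
\end{proof}

\subsection{The crossed S-matrix}\label{s:S}

The $\M_m$ are the pieces of a faithfully graded rigid semisimple category. Hence they are invertible $\M$-module categories, and $\M_m\boxtimes_\M\M_n\cong\M_{m+n}$. This is \cite[Thm.~6.1]{ENO2}, whose proof involves only finitely many pieces at a time. The crossed braiding shows that $\M_1$ is the module category attached to $F$. Let $\tr^+$ be its trace with $\tr^+(\mathrm{id}_M)=\dim^+M$.

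For a simple $C\in\M$ with a Weil structure, the \emph{crossed S-matrix} has entries
\[
S_{C,W}=\tr^+(\beta^2_{C,M_W}).
\]
This is the definition of \cite{De5}, with the braiding convention of \cite{D}. Put $d=\frac12\dim A$ and $c=q^{d-\dim G}$.

\begin{prop}\label{p:S}
We have $\langle\tau(C),\chi_W\rangle=c\,(\dim\M)^{-1/2}S_{C,W}$ for $W\in\Irrep_f(G,F)$. For all other $W$ the inner product is zero.
\end{prop}
\begin{proof}
We first compare ranks with dimensions. The simple objects of $\M^\circ$ on a component $G^\circ y$, $y\in GF$, form one $K$-orbit. So they all have the same rank and the same dimension. The squares of the ranks add up to $|A^y|=q^{2d}$ by Lemma~\ref{l:cosets}(i), and the squares of the dimensions add up to $|K|$. Hence $\dim^+$ is $q^{-d}|K|^{1/2}$ times the rank.

If $V\in\Irrep_f(G,F)$ is a representation of $G^y$, then $M_V$ is supported on $|\Pi|/|\Pi^y|$ components. Since $|G^y|=|\Pi^y|\,|T^y|\,q^{\dim U}$, we obtain
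\begin{equation}\label{e:dim}
\frac{\kappa(y)}{|G^y|}\dim V=q^{-\dim G}\frac{\dim V}{|\Pi^y|}=c\,(\dim\M)^{-1/2}\dim^+M_V .
\end{equation}

Now let $W\in\Irrep(G,F)$, and give $W_\loc$ the Weil structure with twist $1$. The substitution $(z,y)\mapsto(z,zy)$ shows that $\lambda(\xi*\Theta^*\chi_W)=\langle\Theta^*\xi,\chi_W\rangle$ for all $\xi\in\Fun$. Therefore
\begin{equation}\label{e:ip}
\theta_C\langle\tau(C),\chi_W\rangle=\lambda\bigl(\tau(C)*\tau(W_\loc)\bigr).
\end{equation}
If $f*W_\loc=0$, then $C*W_\loc=0$, because the complex $C$ is a sum of objects $P*f$. So \eqref{e:ip} vanishes. Otherwise, Proposition~\ref{p:mult} shows that \eqref{e:ip} equals
\[
(-1)^{\dim G+h+r}\sum_{y\in GF/G}\frac{\kappa(y)}{|G^y|}\tr\bigl(\theta_{C\uast M_W},(C\uast M_W)_y\bigr).
\]
The sign cancels the shift in $\M_1$. By \eqref{e:dim} the expression is $c\,(\dim\M)^{-1/2}\tr^+(\theta_{C\uast M_W})$. Finally $\theta_{C\uast M_W}=\theta_C\,\beta^2_{C,M_W}$.
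\end{proof}

Taking $C=f$ gives
\begin{equation}\label{e:f}
\tau(f)=\sum_{W\in\Irrep_f(G,F)}p_W\chi_W,\qquad p_W>0,\qquad\|\tau(f)\|=c.
\end{equation}
By Proposition~\ref{p:mult}, $\kappa^{-1}\tau(f)$ is an idempotent. By \eqref{e:f} it is the identity element of the ideal $\Fun_f$ spanned by these $\chi_W$.

\subsection{Shintani descent}

\begin{thm}\label{t:per}
For $m\ne0$, the set $\Sh_m(\Irrep_f(G,F^m)^F)$ is an orthonormal basis of $\Fun_f$. There is $n>0$ such that, up to roots of unity, this basis depends only on $m$ modulo $n$. For $n\mid m$ it consists of the functions $c^{-1}\tau(C)$, where $C$ runs over the $F$-stable simple objects of $\M$ with normalized Weil structures.
\end{thm}
\begin{proof}
Convolution with $\kappa^{-1}\tau(f)$ fixes $\Sh_m(W)$ for $W\in\Irrep_f(G,F^m)^F$, by Proposition~\ref{p:mult}. It kills the other members of the Shintani basis. This proves the first claim.

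\emph{Step 1: an invertible object.} The Brauer--Picard group of a fusion category is finite \cite[Thm.~4.15]{ENO2}. So some $\M_j$ with $j>0$ is a trivial module category, and hence contains an invertible object $J$. We have $F^jJ\cong J$, so the crossed braiding shows that $I=J\uast FJ\uast\dots\uast F^{j-1}J$ is $F$-stable.

Thus there is an invertible $I\in\C_n$ with $n>0$. Rescale its Weil structure so that $\beta_{I,I}=1$, and choose $b$ with $b^n=\theta_I$. Then $\theta_{I^k}=b^{nk}$. Hence, for every $k\ne0$, the function $\pm b^{-1}\tau(I^k)$ belongs to the $nk$-th Shintani basis.

\emph{Step 2: Kronecker's theorem.} Put $u=\kappa^{-1}\tau(I)$, so that $\tau(I\uast X)=u*\tau(X)$ for all $X\in\C$. The element $u$ is a unit of $\Fun_f$. Write $u*\chi_W=u_W\chi_W$. Then
\[
b^{-1}\tau(I^k)=\sum_W b^{-1}p_Wu_W^k\,\chi_W\qquad(k\ge1).
\]
The left side has norm $1$, and its values are cyclotomic integers. So the coefficients $b^{-1}p_Wu_W^k$ are cyclotomic numbers whose denominators are bounded independently of $k$. All their conjugates have absolute value at most $1$. Therefore $u_W$ is a nonzero algebraic integer whose conjugates lie in the closed unit disc, and so it is a root of unity. Replacing $I$ by a power, and $n$ by the corresponding multiple, we may assume that
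\begin{equation}\label{e:per}
\tau(I\uast X)=\tau(X)\qquad\text{for all }X\in\C.
\end{equation}

\emph{Step 3: the constant $b$.} The involution $\xi^*(z,y)=\overline{\xi(z^{-1},y)}$ exchanges the $n$-th and $(-n)$-th Shintani bases; on local systems it is duality followed by inversion. It fixes $\tau(f)$, by \eqref{e:f}. By \eqref{e:per} we have $\tau(I)=\tau(f)=\tau(I^{-1})$. So, up to roots of unity, both $b^{-1}\tau(f)$ and $\bar b^{-1}\tau(f)$ lie in the $n$-th Shintani basis. Hence $b/\bar b$ is a root of unity and $|b|=\|\tau(f)\|=c$. It follows that $b/c$ is a root of unity.

\emph{Step 4: twists.} Let $\C'\subset\C$ consist of the $X$ with $\beta^2_{I,X}=1$. This condition prescribes the $n$-th iterate of the Weil structure. So each $\C'_m$ is semisimple with finitely many simple objects, and every $F$-stable simple object of $\M_m$ lifts to $\C'_m$. In degree $0$ these lifts are normalized, because braiding with $I$ is a monoidal trivialization of $F^{*n}$.

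Identifying $I$ with the unit turns $\C'$ into a braided fusion category, in which simple objects remain simple. The modified twist, equal to $b^{-m}\theta$ in degree $m$, descends to it. By Vafa's theorem the double braiding of a braided fusion category has finite order \cite[Thm.~4.1]{E}. So the classes of the modified twists of simple objects form a finite subsemigroup of $\Ql^\times$ modulo roots of unity. That group is torsion free, so the modified twists are roots of unity.

Thus, if $X\in\C'_m$ lifts $M_W$ and $m\ne0$, then $c^{-1}\tau(X)$ is a root of unity times $\Sh_m(W)$. For every $m\in\mathbb Z$, the functor $I\uast(-)$ is a bijection between such lifts of simple objects in degrees $m$ and $m+n$. The theorem now follows from \eqref{e:per}.
\end{proof}

\section{Proof of the main results in the general case}\label{s:gen}

\subsection{A canonical reduction to the Heisenberg case}\label{s:red}

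Let $G$ be neutrally solvable, with unipotent radical $U$. Let $\N$ be a $G$-invariant multiplicative local system on a connected normal subgroup $H\subset U$ of $G$. Let $Z/H$ be the neutral component of the centre of $U/H$. Commutators define a homomorphism $\phi:U/H\to(Z/H)^*$. Define $B$ by
\[
B/H=(\ker\phi\cap Z/H)^\circ .
\]
Then $\N$ extends to $B$, by \cite[Cor.~4.9]{BD}.

If $B=H$, the pair $(H,\N)$ is Heisenberg. Indeed, a nontrivial connected normal subgroup of $U/H$ meets the centre in positive dimension, so $\ker\phi$ is finite. Comparing dimensions gives $Z=U$, and $\phi$ is an isogeny.

A \emph{chain} is built as follows. Start with $G$ and the trivial pair. As long as $B\ne H$, choose an extension $\K$ of $\N$ to $B$. Then replace $(H,\N)$ by $(B,\K)$, and replace the group by the stabilizer of $\K$. The dimension of $H$ increases, so the chain ends with a Heisenberg pair for a subgroup $G'$. Let $e'$ be its idempotent, and put $e=\ind_{G'}^Ge'$. The extensions $\K$ are the only choices involved, so $G$ and $F$ act on the set of chains. By Lemma~\ref{l:ind}(ii), induction is a braided equivalence
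\begin{equation}\label{e:ind}
e'\D_{G'}(G')\xrightarrow{\ \sim\ }e\D_G(G).
\end{equation}

\begin{prop}\label{p:chains}
For every nonzero $X\in\D_G(G)$ there is a chain with $e*X\ne0$. Chains that are not conjugate give orthogonal idempotents, and conjugacy classes of chains are in bijection with $\widehat G$.
\end{prop}
\begin{proof}
The first claim follows by applying Lemma~\ref{l:ind}(i),(ii) at each step. Two chains that are not conjugate can be conjugated to agree up to some step, at which the chosen extensions lie in different orbits $\OO$ and $\OO'$. Since $e_\OO*e_{\OO'}=0$ and induction is monoidal, their idempotents are orthogonal.

The idempotent of a Heisenberg pair on a neutrally solvable group is minimal \cite[Thm.~2.27]{De2}. So $e$ is minimal, by \eqref{e:ind}. Any minimal idempotent has nonzero product with some $e$, and hence is isomorphic to it.
\end{proof}

\subsection{Character sheaves and $\LL$-packets}

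A \emph{datum} is a chain together with an element $f_0$ of the set $\mathfrak F$ for its Heisenberg pair. The stabilizer $G''$ of the datum has finite index in $G'$, and \S\ref{s:trunc} applies to $(G'',f_0)$. It gives categories $\M\subset\B\subset\D_{G''}(G'')$.

Induction from $G''$ to $G'$ is the direct sum of conjugates. By Lemma~\ref{l:blocks}(b)--(d), it is a braided equivalence from $\B$ to the category of equivariant objects in $\bigoplus_{g\in G'/G''}\E_{{}^gf_0}$. The inverse functor takes the summand in $\E_{f_0}$.

Let $f$, $\M_f$ and $\B_f$ be the images of $f_0$, $\M$ and $\B$ under $\ind_{G''}^G$. Define $\CS_f(G)$ to be the set of simple objects of $\M_f$. Let $\CS_e(G)$ and $\CS(G)$ be the corresponding unions. By Proposition~\ref{p:chains} and Lemma~\ref{l:blocks}(b), data that are not conjugate give orthogonal categories $\B_f$.

\begin{proof}[Proof of Theorem~\ref{t:1}]
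Put $\supp X=\{f:f*X\ne0\}$. By \eqref{e:ind}, Proposition~\ref{p:chains} and Lemma~\ref{l:blocks}(b),(c), nonzero objects have nonempty support, $f*\D_G(G)\subset\B_f$, and
\[
\B_f=\{X\in e\D_G(G):\supp X\subset\{f\}\}.
\]
If $f*X$ and $f*Y$ are nonzero, then so is their product, by Theorem~\ref{t:heis}(iii). Hence $\supp(X*Y)=\supp X\cap\supp Y$. It follows that $X\preceq Y$ if and only if $\supp X\subset\supp Y$.

Each $f$ is a quasi-idempotent with support $\{f\}$. So a quasi-idempotent is minimal exactly when its support is a single point, and the objects $f$ represent the equivalence classes. This holds both in $\D_G(G)$ and in each $e\D_G(G)$. Together with Theorem~\ref{t:heis}(ii), it proves (ii)--(iv) and the decomposition in (i). Character sheaves are simple objects of a heart, so their endomorphisms are scalars.

It remains to describe $\M_f$ intrinsically. We have $\B_f=\{X\in e\D_G(G):X\preceq f\}$. We claim that $X\in\B_f$ lies in degrees $\le0$ if and only if
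\[
\text{for each $Y\in\B_f$ there is $j$ such that }\Hom(X^{*k},Y[i])=0\text{ for all }k\ge1,\ i\le j.
\]
Indeed, if $X$ has top degree $a$, then $X^{*k}$ has top degree $ka$. For $a\le0$ the condition holds because $Y$ is bounded. For $a>0$ it fails when $Y$ is the sum of the simple objects of the heart and $i=-ka$.

So the $t$-structure is determined by $e\D_G(G)$ and the class of $f$. Hence so are $\M_f$ and $\uast$. This proves (i) and (v).
\end{proof}

\subsection{Irreducible characters and almost characters}

\begin{proof}[Proof of Theorems~\ref{t:2} and~\ref{t:3}]
Let $f$ be $F$-stable. Then the conjugacy class of its datum is $F$-stable. So the stabilizer of the datum in $\tG$ is $G''\rtimes\langle y\rangle$ for some $y\in GF$, and \S\ref{s:char} applies to $(G'',y,f_0)$.

By Lemma~\ref{l:ind}(ii) and Lemma~\ref{l:blocks}(b)--(d), induction embeds the categories $\M_m$ fully faithfully in $\D_G(GF^m)$. It respects products, braidings, twists and Weil structures. For $m\ne0$ it is induction of representations, by Lang's theorem. Let $\Irrep_f(G,F^m)$ be the set of irreducible representations obtained in this way. It is nonempty by Theorem~\ref{t:heis}(i). These sets are disjoint for different $f$, since $f'*W_\loc\neq0$ only for $f'=f$.

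Conversely, let $W\in\Irrep(G,F)$. Apply Lemma~\ref{l:ind} at each step of a chain. It shows that $W_\loc$ is induced from a simple object in the Heisenberg case, along a chain fixed by an element of $GF$. By Lemma~\ref{l:blocks}(c),(d), that object is in turn induced from $\M_1$, up to shift, for a datum fixed by an element of $GF$. So $W$ lies in a packet. This proves Theorem~\ref{t:2}(ii) and shows that $\LL(G)^F$ is finite. Part (i) follows, since $f\in\CS_f(G)^F$. Applying (ii) to $F^m$ gives
\[
\Irrep(G,F^m)^F=\coprod_{f\in\LL(G)^F}\Irrep_f(G,F^m)^F .
\]

By the trace formula on $G/G''$, the function $\tau(\ind X)$ is the class function induced from $\tau(X)$, in every degree. Induction of class functions maps the orthonormal set $\Irrep_{f_0}(G'',y)$ bijectively to $\Irrep_f(G,F)$. So it is an isometry $\Fun_{f_0}\to\Fun_f$. It matches irreducible characters, Shintani descents and trace functions of character sheaves.

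Hence Proposition~\ref{p:S} and Theorem~\ref{t:per} hold for $(G,F,f)$, with $c_f$ equal to the constant $c$ for $G''$. Recall that $\Theta^*\tau(C)=\theta_C\tau(C)$. We obtain Theorem~\ref{t:2}(iii),(iv) and Theorem~\ref{t:3}, where $m_0$ is a common multiple of the finitely many periods $n$.
\end{proof}

\appendix
\section{Appendix: Induction, rigidity and quasi-idempotents}

\subsection{One step of Clifford theory}

Let $R\subset\tG$ be a closed normal algebraic subgroup. We need $R=G$, and also $R=U$ with $G^\circ$ in the role of $\tG$. Let $H\subset B\subset R$ be connected unipotent subgroups, normal in $\tG$, with $B/H$ commutative. Let $\N$ be an invariant multiplicative local system on $H$ that extends to $B$. Its extensions $\K$ form a torsor $\mathcal T$ under $(B/H)^*$.

Put $e_\N=\N\otimes\can_H$ and $e_\K=\K\otimes\can_B$. For locally closed $\Omega\subset\mathcal T$, let $e_\Omega$ be the integral of $e_\K$ over $\Omega$, with compact supports. The Fourier--Deligne transform gives $e_{\mathcal T}=e_\N$ and $e_\Omega*e_{\Omega'}=e_{\Omega\cap\Omega'}$. The following lemma is a variant of results in \cite[\S5]{BD} and \cite{De2}.

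\begin{lem}\label{l:ind}
Let $\OO$ be the $R$-orbit of $\K$, and let $R'\subset\tG'$ be the stabilizers of $\K$ in $R$ and $\tG$.\\
(i) If $e_\N*X\ne0$, then $e_\K*X\neq0$ for some $\K$.\\
(ii) If $\OO$ is $\tG$-stable, then averaging with compact supports over $R/R'$ is an equivalence
\[
\ind:e_\K\D_{R'}(\tG')\to e_\OO\D_R(\tG).
\]
It respects convolution (also in families), braidings and twists.\\
(iii) Let $R=G$, and let $X\in e_\N\D_G(GF)$ be simple with $e_\K*X\ne0$. Then $\OO$ is $F$-stable and $X\in e_\OO\D_G(GF)$.
\end{lem}
\begin{proof}
(i) The complex $e_\N*X$ is the integral of $e_\K*X$ over $\mathcal T$.

(ii) If $Z$ is $R$-equivariant, then $e_\K*Z\cong Z*e_\K$. This complex is $\K$-equivariant for both left and right translation by $B$, so it is supported on $\tG'$.

For $X,Y\in e_\K\D_{R'}(\tG')$ and $x\in R\setminus R'$ we have $X*{}^xY=0$. Hence $X*\ind Y\cong X*Y$. The projection formula gives $\ind(X*Z)\cong(\ind X)*Z$. Therefore
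\[
\ind X*\ind Y\cong\ind(X*Y),\qquad e_\K*\ind Y\cong Y,\qquad\ind(e_\K*Z)\cong e_\OO*Z .
\]
The maps $e_\N\to e_{\overline\OO}\leftarrow e_\OO$ have cones killed by $e_\OO$. So they give a natural isomorphism $e_\OO*Z\cong Z$ on $e_\OO\D_R(\tG)$. Thus $Z\mapsto e_\K*Z$ is inverse to $\ind$. It respects braidings and twists, by their naturality with respect to $Z\to e_\K*Z$.

(iii) The support of $e_\K*X$ contains an element of $GF$, and this element fixes $\K$. The maps $X\to e_{\overline\OO}*X\leftarrow e_\OO*X$ become nonzero isomorphisms after convolution with $e_\K$, so they are nonzero. By semisimplicity the first is split injective, and hence an isomorphism. The second is then split surjective, and hence also an isomorphism.
\end{proof}

\subsection{Rigidity of graded categories}

For finite grading groups, versions of the next lemma appear in \cite[Thm.~6.1]{De1} and \cite{DM}.

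\begin{lem}\label{l:rigid}
Let $\mathcal A=\bigoplus_\gamma\mathcal A_\gamma$ be a semisimple $\Ql$-linear monoidal category graded by a group. Suppose that each piece has finitely many simple objects and that $\mathcal A_1$ is a fusion category. If $X$ and $X'$ are simple, then any nonzero map $\mathrm{ev}:X'\otimes X\to\mathbf 1$ is the evaluation map of a duality.
\end{lem}
\begin{proof}
Let $X\in\mathcal A_\gamma$. The functor $\Phi:\mathcal A_1\to\mathcal A_\gamma$, $Z\mapsto Z\otimes X$, is an $\mathcal A_1$-module functor whose endomorphisms are scalars. Since $\mathcal A_1$ is rigid, the same is true of its right adjoint $\Phi^R$. Module functors between semisimple module categories over a fusion category form a semisimple category \cite[\S2]{ENO}. So $\Phi^R$ is simple.

The map $\mathrm{ev}$ is split surjective. It therefore induces a nonzero, hence split surjective, map of module functors $(-)\otimes X'\to\Phi^R$. Lift the unit $\mathbf 1\to\Phi^R(X)$ to a map $i:\mathbf 1\to X\otimes X'$. Then $(1\otimes\mathrm{ev})(i\otimes1)=\mathrm{id}_X$. The other zigzag is a scalar $z$ with $z\cdot\mathrm{ev}=\mathrm{ev}$, so $z=1$.
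\end{proof}

\subsection{On the definition of minimal quasi-idempotents}\label{a:qi}

In \cite[Appendix A]{D}, a quasi-idempotent satisfies $X*X\cong V\otimes X$, where $V$ is a graded vector space in degrees $\le0$ with $\dim V^0=1$. The relation $X\le Y$ means $X*Y\cong V'\otimes X$ for a nonzero graded vector space $V'$. These conditions imply ours, but they do not allow $G$ to act on $V$ or $V'$. In the following two examples, $f=\can_{\mathbb G_m}$ is the object used in \cite{D} to label the principal packet.

Let $G=\mathbb G_m\rtimes\mathbb Z/2$, with $\mathbb Z/2$ acting by inversion. Then $f*f\cong H_*(\mathbb G_m)\otimes f$, and $\mathbb Z/2$ acts on $H_1$ by the sign character. So $f$ is not a quasi-idempotent in the sense of \cite{D}.

Let $G=\mathbb G_m$. Let $Y$ be the complex $R\Gamma_c(G,\can_G)$, placed at $1\in G$, with $G$ acting by translation. Then $Y*Y\cong H_*(G)\otimes Y$, so $Y$ is a quasi-idempotent in the sense of \cite{D}. The stalk of $f*Y$ at $1$ is nonzero and has finite-dimensional total equivariant cohomology. This is false for any $V'\otimes f$. So $f$ is not minimal in the sense of \cite{D}.

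The construction in \cite{D} is not affected. It induces the objects $w(L\otimes\can_T)*P$, with their equivariant structures, from the Heisenberg case, as we do.

\end{document}
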